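\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{xcolor}
\usepackage[colorlinks=true,urlcolor=blue,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\av}{\mathsf{Av}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\lr}{{\color{red!50!black}\mathsf{R}}}
\newcommand{\lro}{{\color{red!50!black}\mathring{\mathsf{R}}}}
\newcommand{\lb}{{\color{blue!50!black}\mathsf{B}}}
\newcommand{\lbo}{{\color{blue!50!black}\mathring{\mathsf{B}}}}
\newcommand{\wpos}{w_{\mathrm p}}
\newcommand{\wval}{w_{\mathrm v}}

\title{Random block words and a short bound on the growth of 1324-avoiding permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof that $\gr(\av(1324))<13.16$. This implies Brignall's bound of $13.167248$, and it needs no computer. We encode each permutation by B\'ona's pair of words, in which each word must meet certain demands made by the other. When the words are chosen at random, the two resulting events are negatively correlated, and the probability of each is an explicit product. The bound then follows by summing two geometric series.
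\end{abstract}

\section{Introduction}

Among the classes defined by avoiding one pattern of length four, only $\av(1324)$ and its mirror image have a growth rate that is still unknown. Series analysis by Conway, Guttmann and Zinn-Justin~\cite{cgz} places it near $11.60$, and Norton~\cite{norton} gives a lower bound of $10.412263$. The upper bound was brought down to $16$ by Claesson, Jel\'inek and Steingr\'imsson~\cite{cjs}, to $13.93$ and then $13.74$ by B\'ona~\cite{bona1,bona2}, and to $13.5$ by Bevan, Brignall, Elvey Price and Pantone~\cite{bbep}. Recently, Brignall~\cite[Theorem~5.4]{brignall} proved that
\[
 \gr(\av(1324))\leq 13.1672475688\ldots.
\]
His proof combines an algebraic generating function for weighted `dominoes' with a weighting of a 384-state automaton, for which 1536 inequalities are checked by machine.

Smaller bounds have since appeared. Kleiner and Mansour~\cite{km} reach $12.8633$ by means of a computer certificate for a transfer matrix with 2500 states. They also report intermediate bounds by Frazier, Gu, Kawane, Wright and Sonny, based on richer automata or on higher moments; we know these only through the account in~\cite{km}.

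Our purpose is not to set a record, but to obtain Brignall's theorem by an argument that can be checked entirely by hand. We work with B\'ona's encoding of a permutation by a position word and a value word. In~\cite[Lemma~4.1]{bona2}, he found a restriction linking the two. By symmetry it comes in four versions, one for each of two colours in each of the two words. He used one version, and suggested that imposing both colours together would give a better bound.

The closest earlier work is that of Kleiner and Mansour, who impose stronger forms of all four versions. Fixing a skeleton for each word, filling it with independent geometric numbers of letters, and applying a correlation inequality are all steps to be found in~\cite[Section~2.2]{km}. The inequality is that of Harris~\cite{harris}, which Norton~\cite{norton} had used for the lower bound. Kleiner and Mansour separate the restrictions \emph{by colour}. This leaves two probabilities that each depend on both skeletons, and they handle the product with the Cauchy--Schwarz inequality and their matrix. Our contribution is to keep B\'ona's original restrictions and separate them \emph{by word}. Each probability is then an explicit product that depends on just one skeleton, so the sum over pairs of skeletons factorises.

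\paragraph{Declaration of AI use}
This paper was written by Claude, an AI system. It has not been formally verified, and none of its steps relies on a computer calculation.

\paragraph{Organisation of this paper}
Section~\ref{sec:preliminaries} sets up the encoding and its restrictions. This material is known, but we include the proofs. Section~\ref{sec:random} separates the two words, and Section~\ref{sec:skeletons} estimates the remaining sum and deduces the bound. Section~\ref{sec:conclusion} comments on the limits of the method.

\section{Preliminaries}
\label{sec:preliminaries}

\subsection{Permutations and colourings}

We view a permutation $\pi$ as the set of points $(i,\pi(i))$ in the plane. It \emph{avoids} a pattern if no subset of its points is arranged in the same relative order as that pattern. Let $\av_n(1324)$ be the set of $1324$-avoiders of length $n$, let $\av(1324)$ be the union of these sets, and put
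\[
 \gr(\av(1324))=\limsup_{n\to\infty}|\av_n(1324)|^{1/n}.
\]

Our starting point is the colouring of Claesson, Jel\'inek and Steingr\'imsson~\cite{cjs}; see also~\cite[Section~2.1]{km}.

\begin{proposition}
\label{prop:colouring}
The points of any $\pi\in\av(1324)$ can be coloured red and blue so that
\begin{enumerate}[(i),nosep]
\item the red points avoid $132$,
\item the blue points avoid $213$, and
\item no red point lies northeast of a blue point.
\end{enumerate}
\end{proposition}

\begin{proof}
Work from left to right. Make a point blue if it lies northeast of a blue point, or if it completes a $132$ with two earlier red points, and otherwise make it red. This ensures (i) and (iii).

Suppose that blue points $b_2,b_1,b_3$, listed from left to right, form a $213$. Let $c$ be the leftmost blue point that is equal to or southwest of $b_1$. No blue point is southwest of $c$, so there are red points $a,r$ for which $a,r,c$ is a $132$. If $r$ is below $b_3$, then $a,r,c,b_3$ is a $1324$. Otherwise $r$ is above $b_2$, and so lies to its left by (iii). Then $a,b_2,b_1,b_3$ is a $1324$. Both cases are impossible, which proves (ii).
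\end{proof}

Fix such a colouring for each $\pi\in\av(1324)$. Only properties (i)--(iii) will be used.

\subsection{Red--blue words and blocks}

We describe B\'ona's encoding in the notation of~\cite{brignall}. A red point is \emph{internal} if there is a red point southwest of it, and a blue point is \emph{internal} if there is a blue point northeast of it. All other points are \emph{external}. Note that the external points of each colour form a decreasing sequence. Internal points receive the letter $\lr$ or $\lb$, according to colour, and external points receive $\lro$ or $\lbo$. Listing the letters from left to right gives the \emph{position word} $\wpos(\pi)$, and listing them from bottom to top gives the \emph{value word} $\wval(\pi)$.

Two symmetries preserve both $1324$-avoidance and (i)--(iii). \emph{Inversion}, that is, reflection in the rising diagonal, exchanges the two words. \emph{Rotation} through $180^\circ$, combined with an exchange of the colours, reverses each word and exchanges the colours of its letters.

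All of our restrictions on these words come from the next observation.

\begin{proposition}
\label{prop:basic}
Let $b$ be an internal blue point, and let $r$ be a red point to its right, with no blue point positioned between them. Then every point to the left of $b$ is above $r$.
\end{proposition}

\begin{proof}
There is a blue point $d$ northeast of $b$, and it must lie to the right of $r$. By (iii), $r$ is below $b$. If a point $a$ were to the left of $b$ and below $r$, then $a,b,r,d$ would be a $1324$.
\end{proof}

A \emph{block} is a word of the form
\[
 \lb^i\,\lro\,\lr^j\qquad\text{or}\qquad\lb^i\,\lbo\,\lr^j,
\]
and the integers $i,j\geq0$ are its \emph{exponents}. A \emph{block word} is a concatenation of zero or more blocks, and its \emph{skeleton} is the subword formed by its external letters. The division into blocks is unique: each $\lr$ goes with the nearest external letter before it, and each $\lb$ with the nearest one after it.

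\begin{proposition}[B\'ona~\cite{bona1}]
\label{prop:encoding}
Both $\wpos(\pi)$ and $\wval(\pi)$ are block words, and together they determine $\pi$.
\end{proposition}

\begin{proof}
In $\wpos(\pi)$, no $\lb$ is immediately followed by an $\lr$, since by Proposition~\ref{prop:basic} the second point would have nothing to its southwest. Each maximal stretch of internal letters therefore has the form $\lr^j\lb^i$. The first red letter and the last blue letter, when they exist, are external. Hence $\wpos(\pi)$ is a block word, and by inversion so is $\wval(\pi)$.

The two words give the set of positions and the set of values that carry each of the four letters. This locates the external red points, as they are decreasing. The internal red points can then be recovered from left to right, as in Simion and Schmidt~\cite{ss}. Each must take the least unused internal red value that is above the last external red point to its left, for otherwise that value would occur later and complete a red $132$. By rotation, the blue points are determined too.
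\end{proof}

\subsection{Demand and supply}

Let $x$ be a letter of a skeleton. If $x$ is red, its \emph{span} consists of $x$ and the letters after it, stopping just before the next red letter or at the end of the skeleton. If $x$ is blue, its span consists of $x$ and the letters before it, stopping just after the previous blue letter or at the start of the skeleton. Thus distinct letters of the same colour have disjoint spans.

We attach two numbers to each external letter $x$ of a block word.
\begin{itemize}
\item If both exponents of the block of $x$ are positive, the \emph{demand} of $x$ is the number of internal letters in this block that have the same colour as $x$. Otherwise the demand is $0$.
\item The \emph{supply} of $x$ is the number of internal letters that have the same colour as $x$ and lie in the blocks of the letters in its span.
\end{itemize}

Call two skeletons \emph{compatible} if they have equally many letters of each colour. In that case, the \emph{partner} of the $i$th red letter from the start of either skeleton is the $i$th red letter from the end of the other, and likewise for blue. Given block words $w$ and $w'$ with compatible skeletons, we say that $w'$ \emph{covers} $w$ if the demand of every external letter of $w$ is at most the supply of its partner in $w'$.

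Since the external points of each colour are decreasing, the skeletons of $\wpos(\pi)$ and $\wval(\pi)$ are compatible, and partners represent the same point. For example, take $\pi=4751362$ with the entries $5$, $6$ and $2$ blue. Then
\[
 \wpos(\pi)=\lro\lr\mid\lb\lro\lr\mid\lbo\mid\lbo,
 \qquad
 \wval(\pi)=\lro\mid\lbo\lr\mid\lro\mid\lb\lbo\lr .
\]
The second $\lro$ of $\wpos(\pi)$ has demand $1$. Its partner is the first $\lro$ of $\wval(\pi)$, which has a span of size $2$ and supply $1$.

\begin{proposition}[{cf.\ B\'ona~\cite[Lemma~4.1]{bona2}}]
\label{prop:cover}
Each of $\wpos(\pi)$ and $\wval(\pi)$ covers the other.
\end{proposition}

\begin{proof}
By the two symmetries, it is enough to consider an external red point $x$ whose demand in $\wpos(\pi)$ is $j\geq1$. In position order, $x$ is immediately preceded by an internal blue point $b$, and immediately followed by $j$ internal red points. Let $r$ be any of these $j$ points.

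Among the red points to the left of $r$, the lowest is $x$. As $r$ is internal, it is therefore above $x$. Any external red point above $x$ lies to the left of $x$, hence to the left of $b$, and so is above $r$ by Proposition~\ref{prop:basic}. Thus in $\wval(\pi)$ the letter of $r$ comes after that of $x$, with no $\lro$ in between, and it counts towards the supply of $x$. This supply is consequently at least $j$.
\end{proof}

\section{Random block words}
\label{sec:random}

In this section we bound the total weight of the pairs of block words that cover one another, where each letter has weight $t\in(0,1)$. Put
\[
 y=\frac{t}{(1-t)^2},
 \qquad
 p_s=1-\frac{t^2}{(1+t)^s}\quad(s\geq1).
\]
For a skeleton $S$, define
\[
 P(S)=\prod_{x}p_{s(x)},
\]
where $x$ runs over the letters of $S$, and $s(x)$ is the size of the span of $x$.

The \emph{random block word on $S$} is obtained by choosing its $2|S|$ exponents independently, each taking the value $i\geq0$ with probability $(1-t)t^i$. A given block word $w$ with skeleton $S$ then occurs with probability
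\begin{equation}
\label{eq:probability}
 (1-t)^{2|S|}\,t^{|w|-|S|}=t^{|w|}y^{-|S|}.
\end{equation}

We need the following form of the Harris inequality, whose standard proof we recall.

\begin{proposition}[Harris~\cite{harris}]
\label{prop:harris}
Let $f$ and $g$ be bounded functions of finitely many independent random variables with values in $\{0,1,2,\ldots\}$. Suppose that, for each variable, one of $f$ and $g$ is nondecreasing in that variable and the other is nonincreasing. Then $\mathbb E[fg]\leq\mathbb E[f]\,\mathbb E[g]$.
\end{proposition}

\begin{proof}
For one variable $X$, let $X'$ be an independent copy and take expectations in
\[
 \bigl(f(X)-f(X')\bigr)\bigl(g(X)-g(X')\bigr)\leq0.
\]
In general, let $\bar f$ and $\bar g$ be the averages of $f$ and $g$ over the last variable. The one-variable case gives $\mathbb E[fg]\leq\mathbb E[\bar f\bar g]$. Since $\bar f$ and $\bar g$ satisfy the hypothesis in the remaining variables, the result follows by induction.
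\end{proof}

The next proposition is the main step of the proof.

\begin{proposition}
\label{prop:separation}
Let $w$ and $w'$ be independent random block words on compatible skeletons $S$ and $S'$. The probability that each covers the other is at most $P(S)P(S')$.
\end{proposition}

\begin{proof}
Each exponent $X$ satisfies $\Pr(X\geq i)=t^i$ and $\mathbb E[t^X]=1/(1+t)$. The demand of an external letter $x$ of $w$ exceeds an integer $c\geq0$ precisely when its block has at least $c+1$ internal letters of the colour of $x$, and at least one of the other colour. This has probability $t^{c+2}$. Let $x'$ be the partner of $x$. Its supply $C$ is a sum of $s(x')$ distinct exponents of $w'$, so
\[
 \Pr(\text{the demand of $x$ exceeds $C$})
 =\mathbb E\bigl[t^{C+2}\bigr]
 =\frac{t^2}{(1+t)^{s(x')}}
 =1-p_{s(x')}.
\]
As $x$ varies, these events depend on disjoint sets of exponents. Indeed, different demands use different blocks of $w$, supplies of the same colour use different blocks of $w'$, and supplies of different colours count different letters. The events are therefore independent, and
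\[
 \Pr(w'\text{ covers }w)=P(S').
\]
In the same way, $\Pr(w\text{ covers }w')=P(S)$.

Every demand and every supply is a nondecreasing function of the exponents of its own word. Hence the indicator of `$w'$ covers $w$' is nonincreasing in the exponents of $w$ and nondecreasing in those of $w'$. For the indicator of `$w$ covers $w'$', both directions are reversed. Proposition~\ref{prop:harris} completes the proof.
\end{proof}

\begin{corollary}
\label{cor:square}
With $S$ ranging over all finite words in $\lro$ and $\lbo$,
\[
 \sum_{n\geq0}|\av_n(1324)|\,t^{2n}
 \leq
 \Bigl(\sum_S y^{|S|}P(S)\Bigr)^2.
\]
\end{corollary}

\begin{proof}
By Propositions~\ref{prop:encoding} and~\ref{prop:cover}, the left-hand side is at most the sum of $t^{|w|+|w'|}$ over all pairs of block words $(w,w')$ that have compatible skeletons and cover one another. By~\eqref{eq:probability} and Proposition~\ref{prop:separation}, the pairs with given skeletons $S$ and $S'$ contribute at most $y^{|S|+|S'|}P(S)P(S')$. Now sum over all $S$ and $S'$, whether compatible or not.
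\end{proof}

\section{Summing over skeletons}
\label{sec:skeletons}

It remains to choose $t$ so that the sum over $S$ converges. We do this by cutting each skeleton into \emph{runs}, that is, maximal nonempty stretches of letters of one colour.

\begin{proposition}
\label{prop:runs}
Let $0<t<1$, and put
\[
 G=\sum_{m\geq1}y^m\,p_1^{m-1}\,p_{m+1}.
\]
If $G<1$, then $\gr(\av(1324))\leq t^{-2}$.
\end{proposition}

\begin{proof}
We claim that if the runs of $S$ have lengths $m_1,\ldots,m_k$, then
\begin{equation}
\label{eq:runs}
 P(S)\leq\prod_{i=1}^k p_1^{m_i-1}\,p_{m_i+1}.
\end{equation}
Mark the last letter of each red run and the first letter of each blue run. Every unmarked letter has a span of size $1$, and these letters account for the factors $p_1^{m_i-1}$. Next, pair each red run with the blue run immediately after it, if there is one. When the two runs have lengths $m$ and $m'$, their marked letters have spans of sizes $m'+1$ and $m+1$, so together they contribute $p_{m+1}p_{m'+1}$. An unpaired run is either an initial blue run or a final red run. If its length is $m$, then its marked letter contributes $p_1\leq p_{m+1}$. This proves~\eqref{eq:runs}.

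A nonempty skeleton is determined by its first letter and its sequence of run lengths. Hence
\[
 \sum_S y^{|S|}P(S)\leq1+2\sum_{k\geq1}G^k<\infty.
\]
By Corollary~\ref{cor:square}, the sequence $|\av_n(1324)|\,t^{2n}$ is bounded, and we may take $n$th roots.
\end{proof}

One numerical evaluation now gives our main result, and with it the bound of~\cite{brignall}.

\begin{theorem}
\label{thm:main}
We have $\gr(\av(1324))<13.16$.
\end{theorem}

\begin{proof}
Take $t=0.2757$, so that
\[
 t^2=0.07601049,\qquad t^3=0.020956\ldots,\qquad t^4=0.005777\ldots.
\]
Substituting the definition of $p_{m+1}$ expresses $G$ as the difference of two geometric series, with ratios $yp_1$ and $yp_1/(1+t)$. Both converge, since $0<p_1<1$ and $y<0.3/0.7^2<1$. Using $p_1=(1+t-t^2)/(1+t)$, we obtain
\begin{align*}
 G&=\frac{y}{1-yp_1}-\frac{t^2}{1+t}\cdot\frac{y}{1+t-yp_1}\\[1mm]
  &=\frac{t+t^2}{1-2t-2t^2+2t^3}-\frac{t^3}{1-t-3t^2+t^3+t^4}\\[1mm]
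  &<\frac{0.3518}{0.3384}-\frac{0.02095}{0.5231}
   \;<\;1.04-0.04\;=\;1.
\end{align*}
Proposition~\ref{prop:runs} now gives $\gr(\av(1324))\leq t^{-2}<1/0.076<13.16$.
\end{proof}

\section{Concluding remarks}
\label{sec:conclusion}

\paragraph{The choice of $t$}
We chose $t$ to make the final comparison easy. Numerically, $G$ reaches $1$ near $t=0.27578$, so optimising Proposition~\ref{prop:runs} would only lower the bound to about $13.148$.

\paragraph{Stronger restrictions}
The sum in Corollary~\ref{cor:square} factorises because a demand is read from a single block, so that its distribution does not depend on the surrounding skeleton. The restrictions of Kleiner and Mansour~\cite{km} carry unused supply across several blocks. They give a better bound, but the probability of satisfying them involves both skeletons. It would be interesting to know whether part of that gain can be kept in an argument that is still short enough to check by hand.

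\end{document}
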